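\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rank}{rank}

\title[Euler flows and Reeb embeddings without the $h$-principle]{Universal Euler flows and flexible Reeb embeddings without the $h$-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona, Miranda, Peralta-Salas and Presas proved that every non-autonomous flow on a closed manifold extends to a steady Euler flow on a Riemannian sphere or on $\R^n$. They deduced this from a flexibility theorem for Reeb embeddings, which rests on $h$-principles and obstruction theory. We give short, elementary proofs of both theorems. The Euler flow and its metric are written down explicitly. The Reeb embedding is obtained by finitely many twists in a normal disc. Both statements improve: the ambient dimension in the first drops from about $3\dim N+5$ to $2\dim N+3$, and the second no longer needs an overtwistedness hypothesis.
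\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid in equilibrium on a Riemannian manifold $(M,g)$ has a velocity field $u$ and a pressure $p$ that satisfy the stationary Euler equations
\begin{equation}\label{euler}
\nabla_uu=-\nabla p\,,\qquad \Div u=0\,.
\end{equation}
As part of his programme on the blow-up problem, Tao~\cite{T1,T3} asked which dynamical systems can be found inside a fluid flow when the manifold and the metric may be chosen freely. Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP} studied this question for steady flows, using the following notion. As in their paper, all objects are smooth and manifolds have no boundary.

\begin{defi}
Let $u_0(\cdot,t)$ be a non-autonomous vector field on a compact manifold $N$. Put $(\Theta,M)=(\Sp^1,\Sp^n)$ if $u_0$ is periodic in time, and $(\Theta,M)=(\R,\R^n)$ otherwise. Then $u_0$ is \emph{Euler-extendible in dimension $n$} if there are a metric $g$ on $M$, a solution $u$ of~\eqref{euler} and a proper embedding $e:N\times\Theta\to M$ such that $e_*(u_0(\cdot,\theta)+\partial_\theta)=u$ along the image of $e$.
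\end{defi}

Their universality theorem~\cite[Theorem 1.4]{CMPP} is the case $n\in\{3\dim N+5,\,3\dim N+6\}$ of our first result.

\begin{theorem}\label{T:univ}
Every non-autonomous vector field on a compact manifold $N$ is Euler-extendible in every odd dimension $n\geq 2\dim N+3$, and $u$ can be taken to be a nonvanishing Beltrami field. In the periodic case, $g$ differs from the round metric by a tensor supported in a ball that contains $e(N\times\Sp^1)$.
\end{theorem}

The idea is as follows. Near a Hopf circle we change the metric so that the $1$-form dual to the Hopf field becomes $d\theta$. Since this form is closed, any divergence-free motion of the discs $\{\theta=\mathrm{const}\}$ can then be added to the flow, at the price of shearing the metric. Finally, any vector field becomes divergence-free after adding one variable. The closest constructions we know are those of Cardona~\cite{C} and of Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas~\cite{DGMP}. Both modify a steady flow in a region where its dual form is closed, the latter in order to insert an area-preserving disc map into a harmonic field on a $3$-manifold.

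The flows in~\cite{CMPP} have the further property of being Reeb fields. They come from a theorem in contact geometry, which we also reprove. Call a vector field $X$ on $Q$ \emph{geodesible} if there is a $1$-form $\beta$ with
\begin{equation}\label{geod}
\beta(X)=1\,,\qquad \iota_Xd\beta=0\,.
\end{equation}

\begin{defi}[\cite{CMPP}]
An embedding $e$ of $(Q,X)$ into a cooriented contact manifold $(M,\xi)$ is a \emph{Reeb embedding} if $e_*X$ is the restriction of the Reeb field of a contact form $\alpha$ defining $\xi$. It is \emph{small} if, along $e(Q)$, there is a symplectically orthogonal splitting $\xi=\xi'\oplus V$ with $V\neq0$ and $de(TQ)\cap\xi\subsetneq\xi'$.
\end{defi}

\begin{theorem}\label{T:flex}
Let $X$ be a geodesible field on a compact manifold $Q$, and let $(M,\xi)$ be a cooriented contact manifold with $\dim M\geq3\dim Q$. Then every embedding $e:Q\to M$ is isotopic to a Reeb embedding $\tilde e$ arbitrarily $C^0$-close to $e$. The form $\alpha$ can be taken to agree with any given defining form outside a compact set, and $\tilde e$ is small if $\dim M>3$.
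\end{theorem}

In~\cite[Theorem 1.8]{CMPP} this is proved for $\dim M\geq3\dim Q+2$. The bound $3\dim Q$ is reached there only for overtwisted $M$, and without the $C^0$-control. The proof, surveyed in~\cite{CMP} and generalized in~\cite{CP}, combines the $h$-principles for isocontact embeddings~\cite{G,BEM} with a computation of relative homotopy groups of Grassmannians. A variant suggested by Murphy~\cite[Remark 6.1]{CMPP} uses the $h$-principle for isotropic immersions instead.

Our proof uses Sard's theorem, Moser's trick and one explicit formula. A rank count places $Q$ in a contact submanifold of codimension two with trivial normal bundle. Spinning $Q$ in the normal disc adds a prescribed term $a^2d\phi$ to the induced $1$-form, with no error, and finitely many such terms lead to $\beta$. The spinning is Nash's twist~\cite{N}. Its version for $1$-forms goes back to Narasimhan and Ramanan~\cite{NR}, and Gromov uses such twists for symplectic immersions~\cite[\S3.4]{G}. What we add is the observation that, in this range of dimensions, the normal disc can be found anew at each step by general position, so no homotopical data have to be carried along.

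Theorem~\ref{T:flex} gives the remaining properties of the flows of~\cite{CMPP}, already in two dimensions fewer.

\begin{corollary}\label{C:const}
Let $N$ be compact and let $n\geq3\dim N+3$ be odd.
\begin{enumerate}
\item In Theorem~\ref{T:univ} one can require $\curl u=\kappa u$ with a constant $\kappa>0$. In the periodic case one can moreover prescribe the embedding $e$.
\item Every diffeomorphism of $N$ is the return map to a cross-section in an invariant submanifold of such a field on $\Sp^n$.
\end{enumerate}
\end{corollary}

Section~\ref{S:prel} contains two known lemmas, with proofs. Theorems~\ref{T:univ} and~\ref{T:flex} are proved in Sections~\ref{S:univ} and~\ref{S:flex}, independently of each other. Section~\ref{S:end} treats Corollary~\ref{C:const} and Turing completeness. We neither use nor reprove the parametric $h$-principles of~\cite[Section 5]{CMPP}.

\section{Preliminaries}\label{S:prel}

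\subsection{Beltrami fields}
Let $(M,g)$ be oriented, of dimension $n=2m+1$, with volume form $\mu$. If $\alpha=g(u,\cdot)$, then $\curl u$ is defined by $\iota_{\curl u}\mu=(d\alpha)^m$. A \emph{Beltrami field} is a divergence-free field with $\curl u=fu$ for some function $f$. The following criterion is standard~\cite{EG,C}.

\begin{lemma}\label{L:euler}
If $\alpha(u)=1$, $\iota_ud\alpha=0$ and $\Div u=0$, then $u$ solves~\eqref{euler} with $p=0$. It is a Beltrami field, whose factor is given by $\alpha\wedge(d\alpha)^m=f\mu$.
\end{lemma}

\begin{proof}
The form dual to $\nabla_uu$ is $\iota_ud\alpha+\frac12d(\alpha(u))=0$. Since $\iota_u\iota_{\curl u}\mu=\iota_u(d\alpha)^m=0$ and $u$ has no zeros, $\curl u=fu$ for a smooth $f$. Then $\alpha\wedge(d\alpha)^m=f\alpha\wedge\iota_u\mu=f\mu$.
\end{proof}

We write $\lambda=\operatorname{Im}\sum_j\bar z_jdz_j$ on any space $\C^k$. On the round sphere $(\Sp^n,g_0)\subset\C^{m+1}$, the restriction $\alpha_0$ of $\lambda$ is dual to the Hopf field $z\mapsto iz$, which is a unit Killing field. The round volume form $\mu_0$ satisfies
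\begin{equation}\label{std}
\alpha_0\wedge(d\alpha_0)^m=2^mm!\,\mu_0\,.
\end{equation}

\subsection{Extension of Reeb flows}
A $1$-form $\alpha$ is a \emph{contact form} if it has no zeros and $d\alpha$ is nondegenerate on $\xi=\ker\alpha$. The defining forms of the cooriented structure $\xi$ are the multiples of $\alpha$ by positive functions. The \emph{Reeb field} of $\alpha$ is determined by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. The next lemma is due to Inaba, see~\cite[Lemma 3.3]{CMPP}.

\begin{lemma}\label{L:inaba}
Let $Q\subset M$ be properly embedded, and let $X,\beta$ satisfy~\eqref{geod} on $Q$. Suppose that a contact form $\alpha_0$ restricts on $TQ$ to $\beta$ times a positive function. Then there is a function $F>0$, equal to $1$ outside any given neighborhood of $Q$, such that the Reeb field of $F\alpha_0$ equals $X$ on $Q$.
\end{lemma}

\begin{proof}
Rescale $\alpha_0$ near $Q$ to a form $\alpha_1$ with $\alpha_1|_{TQ}=\beta$. The section $\iota_Xd\alpha_1$ of $T^*M|_Q$ vanishes on $TQ$, so it is a fiberwise linear function on the normal bundle. Cutting it off in a tubular neighborhood gives a function $h$ with $h=0$ and $dh=\iota_Xd\alpha_1$ at the points of $Q$. At these points $\alpha=\exp(h)\alpha_1$ satisfies $\alpha(X)=1$ and $\iota_Xd\alpha=dh(X)\alpha_1-dh+\iota_Xd\alpha_1=0$.
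\end{proof}

\section{Steady Euler flows: proof of Theorem~\ref{T:univ}}\label{S:univ}

Write $n=2m+1$, and let $D$ be the open unit ball of $\R^{2m}=\C^m$. In the periodic case we may assume that the period is $2\pi$, because rescaling time only multiplies $u$ by a constant.

\medskip\noindent\textbf{Step 1: A divergence-free extension.}
Write the points of $D$ as $y=(x,s)\in\R^{2m-1}\times\R$. Since $2m-1\geq2\dim N+1$, Whitney's theorem embeds $N$ in the ball $\{|x|<1/2\}$ of $\R^{2m-1}$. Let $r$ be the retraction of a tubular neighborhood of $N$ in this ball, and let $\rho$ be compactly supported in that neighborhood with $\rho|_N=1$. Take $b\in C^\infty_c(-\frac12,\frac12)$ with $b(0)=0$ and $b'(0)=1$, and set
\[
w(x,\theta)=\rho(x)\,u_0(r(x),\theta)\,,\qquad v=b'(s)\,w-b(s)\,(\Div_xw)\,\partial_s\,.
\]
For each $\theta$, the field $v(\cdot,\theta)$ has zero Euclidean divergence and equals $u_0(\cdot,\theta)$ on $N=N\times\{0\}$. It is supported in a compact set $K$, independent of $\theta$, with $N\subset K\subset D$.

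\medskip\noindent\textbf{Step 2: Coordinates.}
In the periodic case, identify $D\times\Sp^1$ with an open subset of $\Sp^n$ by
\[
(y,\theta)\longmapsto \exp(i\theta)\bigl(y,\sqrt{1-|y|^2}\bigr)\,.
\]
The Hopf field becomes $\partial_\theta$, and $\alpha_0=d\theta+\sigma$ with $\sigma=\lambda|_D$. As $\partial_\theta$ is a unit Killing field dual to $\alpha_0$, the round metric has the form
\begin{equation}\label{g0}
g_0=(d\theta+\sigma)^2+\sum_{i,j}h_{ij}(y)\,dy_i\,dy_j
\end{equation}
with $(h_{ij})$ positive definite. By~\eqref{std}, its volume form is $\mu_0=d\theta\wedge dy_1\wedge\dots\wedge dy_{2m}$.

In the non-periodic case, let $g_0$ be the Euclidean metric of $\R^n\supset D\times\R$. The same expressions for $g_0$ and $\mu_0$ hold with $\sigma=0$ and $h_{ij}=\delta_{ij}$. In both cases $\partial_\theta$ is defined on all of $M$ and satisfies the hypotheses of Lemma~\ref{L:euler} for $g_0$.

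\medskip\noindent\textbf{Step 3: The flow and the metric.}
Choose a function $\chi$ on $D$ that vanishes near $K$ and equals $1$ outside a compact set $K'\subset D$. On $D\times\Theta$ put $\alpha=d\theta+\chi\sigma$ and $\omega_i=dy_i-v_i\,d\theta$, and define
\begin{equation}\label{formula}
u=\partial_\theta+v\,,\qquad g=\alpha^2+\sum_{i,j}h_{ij}\,\omega_i\,\omega_j\,.
\end{equation}
Outside $K'\times\Theta$ we have $(u,g)=(\partial_\theta,g_0)$, and we extend $u$ and $g$ to $M$ in this way.

Near every point of $D\times\Theta$, one of $v$ and $\chi$ vanishes identically. In either case
\[
\alpha(u)=1\,,\qquad\iota_ud\alpha=0\,,\qquad\alpha\wedge\omega_1\wedge\dots\wedge\omega_{2m}=(d\theta+\sigma)\wedge dy_1\wedge\dots\wedge dy_{2m}\,.
\]
Comparing~\eqref{formula} with~\eqref{g0}, the last identity shows that $g$ is a Riemannian metric with volume form $\mu_0$. Hence $\Div u=0$ by Step~1. Also $\omega_i(u)=0$, so $g(u,\cdot)=\alpha$. By Lemma~\ref{L:euler}, $u$ is a steady Euler flow and a nonvanishing Beltrami field.

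The inclusion $e:N\times\Theta\to M$ is a proper embedding, and $u=u_0+\partial_\theta$ on its image. In the periodic case, both this image and the support of $g-g_0$ lie in $K'\times\Sp^1$. This is a compact proper subset of $\Sp^n$, so it is contained in an open round ball. The theorem is proved.\qed

\section{Flexibility of Reeb embeddings}\label{S:flex}

Let $Q$ be compact of dimension $q$, and let $(M,\xi)$ be a cooriented contact manifold of dimension $n$. We say that an embedding $e:Q\to M$ \emph{induces} a $1$-form $\gamma$ if $e^*\alpha=\gamma$ for some defining form $\alpha$. It then induces $f\gamma$ for every function $f>0$, since $f$ extends to a positive function on $M$. In the proposition and the two lemmas below we assume
\begin{equation}\label{dim}
n\geq3q\qquad\text{and}\qquad n\geq2q+3\,.
\end{equation}

\begin{prop}\label{P:forms}
Let $\beta$ be any $1$-form on $Q$. Every embedding $e:Q\to M$ is isotopic to an arbitrarily $C^0$-close embedding that induces $\beta$.
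\end{prop}

\subsection{A normal symplectic plane}
For a function $f$ on $M$, let $V_f$ be the section of $\xi$ with $d\alpha(V_f,\cdot)=df$ on $\xi$. Put $\{f,h\}=d\alpha(V_f,V_h)=df(V_h)$.

\begin{lemma}\label{L:plane}
Let $Q\subset M$, and suppose that $\gamma=\alpha|_{TQ}$ has finitely many zeros. Then there are functions $x,y$ on $M$ with $x=y=0$ and $\{x,y\}>0$ on $Q$.
\end{lemma}

\begin{proof}
Choose functions $h_1,\dots,h_L$ vanishing on $Q$ whose differentials span the conormal bundle of $Q$. For $p\in Q$, the common kernel of the $dh_i$ in $\xi_p$ is $\eta_p=\ker\gamma_p$. So the vectors $V_{h_i}(p)$ span the symplectic orthogonal $\eta_p^\perp\subset\xi_p$, and the matrix $A(p)=(\{h_i,h_j\}(p))$ has the same rank as $d\alpha$ on $\eta_p^\perp$. Thus
\[
\rank A(p)=\dim\eta_p^\perp-\dim(\eta_p^\perp\cap\eta_p)\geq n-1-2\dim\eta_p\,.
\]
By~\eqref{dim}, this is at least $n+1-2q\geq q+1$ if $\gamma_p\neq0$, and at least $n-1-2q>0$ if $\gamma_p=0$.

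We claim that $\bigcup_p\ker A(p)$ has measure zero in $\R^L$. The zeros of $\gamma$ contribute finitely many proper subspaces. The rest of $Q$ is covered by countably many open sets, on each of which some fixed $q+1$ rows of $A$ are independent. Over such a set, the common kernels of these rows form a vector bundle whose total space has dimension $q+(L-q-1)<L$. Its image in $\R^L$ has measure zero, and the claim follows.

Take $c\in\R^L$ outside this union, and set
\[
x=\sum_jc_jh_j\,,\qquad y=\sum_i\{x,h_i\}\,h_i\,.
\]
On $Q$ we have $dy=\sum_i\{x,h_i\}\,dh_i$, so $\{x,y\}=\sum_i\{x,h_i\}^2=|Ac|^2>0$.
\end{proof}

\subsection{The twist}

\begin{lemma}\label{L:twist}
Suppose that $e$ induces a form $\gamma$ with finitely many zeros, and let $a,\phi\in C^\infty(Q)$. Then $e$ is isotopic to an arbitrarily $C^0$-close embedding that induces $\gamma+a^2d\phi$.
\end{lemma}

\begin{proof}
Identify $Q$ with $e(Q)$, choose $\alpha$ with $\alpha|_{TQ}=\gamma$, and take $x,y$ from Lemma~\ref{L:plane}. The conditions $x=y=0$, $\{x,y\}>0$ define a submanifold $W\supset Q$ of codimension two. Along $W$, the fields $V_1=V_x$ and $V_2=2V_y/\{x,y\}$ lie in $\xi$ and span a complement of $TW$. They are $d\alpha$-orthogonal to $\xi'=\xi\cap TW$, and $d\alpha(V_1,V_2)=2$.

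We first put $\xi$ in normal form near $Q$, by the usual argument for contact submanifolds~\cite[\S2.5]{Ge}. For any auxiliary metric, $\Psi(p,s+it)=\exp_p(sV_1+tV_2)$ is a diffeomorphism from a neighborhood of $Q\times\{0\}$ in $W\times\C$ onto a neighborhood of $Q$. Consider
\[
\zeta_0=\alpha|_{TW}+s\,dt-t\,ds\,,\qquad\zeta_1=\Psi^*\alpha\,.
\]
At the points of $W\times\{0\}$ these forms are equal, and their differentials agree on the common kernel $\xi'\oplus\C$. Hence all the forms $\zeta_\tau=(1-\tau)\zeta_0+\tau\zeta_1$, $0\leq\tau\leq1$, are contact near $Q\times\{0\}$. Define $Y_\tau\in\ker\zeta_\tau$ by requiring $\iota_{Y_\tau}d\zeta_\tau=\zeta_0-\zeta_1$ on $\ker\zeta_\tau$. This field vanishes on $Q\times\{0\}$, so its flow $\psi_\tau$ fixes that compact set and is defined near it up to time $1$. The derivative
\[
\tfrac{d}{d\tau}\psi_\tau^*\zeta_\tau=\psi_\tau^*(\zeta_1-\zeta_0+\iota_{Y_\tau}d\zeta_\tau)
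\]
is pointwise a multiple of $\psi_\tau^*\zeta_\tau$, so $\psi_1^*\zeta_1$ is a positive multiple of $\zeta_0$. Restricting $\Psi\circ\psi_1$, we get an embedding $E:Q\times\{z\in\C:|z|<\delta\}\to M$ with
\[
E(\cdot,0)=e\,,\qquad E^*\alpha=f\,\bigl(\gamma+\operatorname{Im}(\bar z\,dz)\bigr)\,,\quad f>0\,.
\]

Now consider the function
\[
z_k=\frac{a}{\sqrt k}\exp(ik\phi):Q\to\C\,,\qquad\text{for which}\qquad\operatorname{Im}(\bar z_k\,dz_k)=a^2d\phi\,.
\]
For large $k$, the maps $p\mapsto E(p,\tau z_k(p))$, $0\leq\tau\leq1$, are defined and as $C^0$-close to $e$ as we wish. They are embeddings, being graphs. The first is $e$, and the last induces $\gamma+a^2d\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:flex}}

\begin{proof}[Proof of Proposition~\ref{P:forms}]
Fix a defining form $\alpha$, and let $\gamma_0=e^*\alpha$. Choose an embedding $(\phi_1,\dots,\phi_J):Q\to\R^J$. The $d\phi_i$ span $T^*Q$, so $\beta-\gamma_0=\sum f_i\,d\phi_i$ with smooth $f_i$. Take a constant $C$ such that all $f_i+C$ are positive, and put
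\[
a_i=\sqrt{f_i+C}\,,\qquad\gamma_j=\gamma_0+\sum_{i\leq j}a_i^2\,d\phi_i\,.
\]
Then $\gamma_J=\beta+d\psi$, where $\psi=C\sum\phi_i$.

Next we make the zeros finite. For $c\in\R^J$ let $\ell=\sum c_i\phi_i$. Each map $(p,c)\mapsto(\gamma_j+d\ell)_p$ is transverse to the zero section of $T^*Q$. By Sard's theorem, there are arbitrarily small $c$ for which all the forms $\gamma_j+d\ell$, $0\leq j\leq J$, are transverse to the zero section, and so have finitely many zeros.

Let $\varphi_t$ be the local Reeb flow of $\alpha$. For small $c$, the maps $p\mapsto\varphi_{\tau\ell(p)}(e(p))$, $0\leq\tau\leq1$, are $C^1$-close to $e$, hence embeddings. The last one pulls $\alpha$ back to $\gamma_0+d\ell$, because $\varphi_t^*\alpha=\alpha$ and $\alpha(R)=1$. Applying Lemma~\ref{L:twist} $J$ times, we induce successively $\gamma_1+d\ell,\dots,\gamma_J+d\ell$. One more application, with $a=1$ and $\phi=-\psi-\ell$, induces $\beta$. There are finitely many steps, and each is arbitrarily $C^0$-small.
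\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flex}]
Let $\beta$ satisfy~\eqref{geod}; in particular $q\geq1$. As $n$ is odd, the hypothesis $n\geq3q$ implies~\eqref{dim} unless $(q,n)=(1,3)$. So for $n>3$, Proposition~\ref{P:forms} gives an embedding $\tilde e$ that induces $\beta$ and is isotopic and $C^0$-close to $e$. For $(q,n)=(1,3)$, orient $Q$ by $X$. The same conclusion is then the classical fact that every oriented knot in a contact $3$-manifold is isotopic to an arbitrarily $C^0$-close positively transverse knot~\cite[Theorem 3.3.1]{Ge}.

By Lemma~\ref{L:inaba}, $\tilde e$ is a Reeb embedding, and a given defining form has to be changed only on a compact neighborhood of $\tilde e(Q)$.

If $n>3$, Lemma~\ref{L:plane} applies to $\tilde e$, because $\beta$ has no zeros. Let $V$ be the span of $V_x$ and $V_y$. Its symplectic orthogonal $\xi'$ contains $d\tilde e(TQ)\cap\xi$ and has rank $n-3>q-1$. Hence $\tilde e$ is small.
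\end{proof}

\section{Final remarks}\label{S:end}

\subsection{Constant proportionality factor}

\begin{proof}[Proof of Corollary~\ref{C:const}]
On $\Sp^n$, let $\alpha_0$ and $g_0$ be as in Section~\ref{S:prel}. On $\R^n=\C^m\times\R$, with coordinates $(z,t)$, take $\alpha_0=dt+\lambda$ and $g_0=\alpha_0^2+|dz|^2$. In both cases $\alpha_0$ is a contact form dual to its Reeb field, and~\eqref{std} holds.

We use the correspondence of Etnyre and Ghrist~\cite{EG} in the following form. Given $\alpha=F\alpha_0$ with $F>0$, let $R$ be its Reeb field, let $\pi$ be the projection onto $\xi=\ker\alpha_0$ along $R$, and set
\[
g=\alpha^2+F\,g_0(\pi\,\cdot,\pi\,\cdot)\,.
\]
Then $g(R,\cdot)=\alpha$, and $g=g_0$ on any open set where $F=1$. On $\xi$, both the volume element and $(d\alpha)^m$ have been multiplied by $F^m$. Hence $\alpha\wedge(d\alpha)^m=\kappa\mu$ with $\kappa=2^mm!$, and in particular $R$ preserves $\mu$. By Lemma~\ref{L:euler}, $R$ is a steady Euler flow with $\curl R=\kappa R$.

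\emph{Periodic fields and diffeomorphisms.} In the periodic case of (1), let $Q=N\times\Sp^1$ and $X=u_0+\partial_\theta$. In (2), let $Q=N\times[0,1]/\bigl((p,1)\sim(\phi(p),0)\bigr)$ be the mapping torus of the diffeomorphism $\phi$, and let $X=\partial_\theta$; its return map to $N\times\{0\}$ is $\phi$. As observed in~\cite{CMPP}, in both cases $\beta=d\theta$ satisfies~\eqref{geod}.

Let $e:Q\to\Sp^n$ be any embedding; there is one by Whitney's theorem. Choose an open ball $B\supset e(Q)$. Theorem~\ref{T:flex} with $M=B$ gives a Reeb embedding $\tilde e$, isotopic to $e$ in $B$, for a form $F\alpha_0$ with $F-1$ compactly supported in $B$. By isotopy extension, $\tilde e=\Phi\circ e$ for a diffeomorphism $\Phi$ compactly supported in $B$. The field $\Phi^*R$ and the metric $\Phi^*g$ have the required properties.

\emph{Non-periodic fields.} There is an embedding $j=(j_1,j_2):N\to\C^{m-1}\times\R$ with $j^*(dt+\lambda)=0$. This is obvious if $\dim N=0$. Otherwise it is Proposition~\ref{P:forms} with $\beta=0$, which applies because $n-2$ is odd and at least $3\dim N+1$. The map
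\[
e(p,\theta)=\bigl(j_1(p),\,\theta,\,j_2(p)+\theta\bigr)\in\C^{m-1}\times\C\times\R
\]
is a proper embedding of $N\times\R$. Its middle coordinate is real, so $e^*\alpha_0=d\theta$. Lemma~\ref{L:inaba} now extends $e_*(u_0+\partial_\theta)$ to the Reeb field of a form $F\alpha_0$.
\end{proof}

\subsection{Turing completeness}
Tao~\cite[Proposition 1.10]{T1} constructed an explicit diffeomorphism $\phi$ of $\mathbb T^4$ with the following property. To a Turing machine, an input and a finite output string there correspond an explicit point $y$ and an explicit open set $U$, such that the machine halts with that output if and only if the forward $\phi$-orbit of $y$ meets $U$.

The proof above allows us to prescribe the embedding $e$ of the mapping torus $Q$ of $\phi$, so we can take it explicit as well. Let $j:\mathbb T^4\to\R^5$ be an iterated torus of revolution, and let $\rho:[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. Writing $\rho=\rho(\theta)$, put
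\[
e(p,\theta)=\bigl(\exp(2\pi i\theta),\ (1-\rho)\,j(p)+\rho\,j(\phi(p)),\ \rho(1-\rho)\,j(p)\bigr)\in\R^{12}\subset\R^n\subset\Sp^n\,.
\]
For every odd $n\geq15$ we obtain a steady Euler flow on $\Sp^n$ that extends $e_*\partial_\theta$. Its forward trajectory through $e(y,0)$ enters the open set $\Sp^n\setminus e\bigl(Q\setminus(U\times(0,1))\bigr)$ exactly when the machine halts with the given output. The case $n=17$ is~\cite[Theorem 1.9]{CMPP}. Turing complete steady flows on $\Sp^3$ were later obtained by other methods~\cite{CMPP2}.

\begin{thebibliography}{99}

\bibitem{BEM} M. S. Borman, Y. Eliashberg, E. Murphy. \emph{Existence and classification of overtwisted contact structures in all dimensions}. Acta Math. 215 (2015) 281--361.

\bibitem{C} R. Cardona. \emph{Steady Euler flows and Beltrami fields in high dimensions}. Ergodic Theory Dynam. Systems 41 (2021); arXiv:2003.08112.

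\bibitem{CMP} R. Cardona, E. Miranda, D. Peralta-Salas. \emph{Looking at Euler flows through a contact mirror: universality and undecidability}. arXiv:2107.09471.

\bibitem{CMPP} R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas. \emph{Universality of Euler flows and flexibility of Reeb embeddings}. arXiv:1911.01963.

\bibitem{CMPP2} R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas. \emph{Constructing Turing complete Euler flows in dimension 3}. Proc. Natl. Acad. Sci. 118 (2021), no. 19.

\bibitem{CP} R. Cardona, F. Presas. \emph{An $h$-principle for embeddings transverse to a contact structure}. arXiv:2211.03713.

\bibitem{DGMP} S. Dyhr, \'A. Gonz\'alez-Prieto, E. Miranda, D. Peralta-Salas. \emph{Turing complete Navier-Stokes steady states via cosymplectic geometry}. arXiv:2507.07696.

\bibitem{EG} J. Etnyre, R. Ghrist. \emph{Contact topology and hydrodynamics I. Beltrami fields and the Seifert conjecture}. Nonlinearity 13 (2000) 441--458.

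\bibitem{Ge} H. Geiges. \emph{An Introduction to Contact Topology}. Cambridge Univ. Press, Cambridge, 2008.

\bibitem{G} M. Gromov. \emph{Partial Differential Relations}. Springer, Berlin, 1986.

\bibitem{NR} M. S. Narasimhan, S. Ramanan. \emph{Existence of universal connections}. Amer. J. Math. 83 (1961) 563--572.

\bibitem{N} J. Nash. \emph{$C^1$ isometric imbeddings}. Ann. of Math. 60 (1954) 383--396.

\bibitem{T1} T. Tao. \emph{On the universality of potential well dynamics}. Dyn. PDE 14 (2017) 219--238.

\bibitem{T3} T. Tao. \emph{On the universality of the incompressible Euler equation on compact manifolds, II. Non-rigidity of Euler flows}. Pure Appl. Funct. Anal. 5 (2020) 1425--1443.

\end{thebibliography}

\end{document}
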